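\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheoremstyle{scit}{10pt}{10pt}{\itshape}{\parindent}{\scshape}{.}{ }{}
\newtheoremstyle{scrm}{10pt}{10pt}{}{\parindent}{\scshape}{.}{ }{}
\theoremstyle{scit}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{scrm}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newcommand{\Section}[1]{\bigskip\refstepcounter{section}
\begin{center}{\sc\thesection. #1}\end{center}\nopagebreak}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\id}{{\rm id}}
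\newcommand{\wh}{\widehat}

\begin{document}
\begin{center}
{\bf ALGEBRAIC REDUCTION OF FREE INDEPENDENCE\\ TO TENSOR INDEPENDENCE}\\[20pt]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Lenczewski represented free random variables as infinite series of simple tensors in a closure of a tensor product. We show that no closure is needed. We construct a cotensor functor which reduces the free product of states to the algebraic tensor product, answering a question of Franz, and we prove that no such reduction is symmetric. The functor turns the free convolution on any dual semigroup into the convolution on an ordinary *-bialgebra, and it realizes every free L\'evy process on a Boson Fock space. We also find how far the series can be shortened. The elements of two arbitrary free subalgebras can be represented by sums of $r$ and $s$ simple tensors, respectively, if and only if $rs\geq 4$.
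\end{abstract}

\Section{Introduction}

A tensor product of states can produce free random variables if its factors are first enlarged. This idea is due to Lenczewski. In [L1] he obtained the mixed moments of free random variables as limits of moments of finite sums of simple tensors. In [L2] he passed to the limit on the level of the variables. The main result there [L2, Theorems 5.3 and 5.5] says that, for elements $X$ and $Y$ of two unital *-algebras with states $\mu$ and $\nu$, the series
\begin{equation}\label{series}
j(X)=\sum_{k=1}^{\infty}X(k)\,\overline{\otimes}\,p_k',\qquad
j(Y)=\sum_{k=1}^{\infty}p_k\,\overline{\otimes}\,Y(k)
\end{equation}
are free with respect to a product of extended states $\wh\mu$ and $\wh\nu$, and similarly for any family of algebras. Here $X(k)$, $Y(k)$ are copies of $X$, $Y$, and $(p_k)$, $(p_k')$ are sequences of orthogonal projections. The series lie in a `monotone closure' of the tensor product. The same closure enters the comultiplication with which [L2] recovers the additive free convolution on a subalgebra.

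Franz [F1] made the word `reduction' precise. A reduction is a natural enlargement $\A\subset\F(\A)$, with extended states $\wh\mu$, together with coassociative and counital homomorphisms
\begin{equation}\label{red}
\Delta:\F(\A*\B)\to\F(\A)\otimes\F(\B),\qquad
(\wh\mu\otimes\wh\nu)\circ\Delta=\wh{\mu*\nu}.
\end{equation}
The tensor product is algebraic, and the identity has to hold on the whole enlarged algebra. This is what allows the construction to be iterated and applied to L\'evy processes. Franz reduced boolean, monotone and anti-monotone independence in this sense [F1, F2]. Of the five natural notions of independence [M], this left freeness as the only one not reduced to the tensor case. The question whether it can be reduced is raised in the introduction to [F3].

Two later constructions are related to this question. The functor of Lachs, described in [MS, Section 6], satisfies an identity like (\ref{red}) for every universal product. However, it takes values in commutative algebras, which contain $\A$ only as a linear subspace. A tensor product realization of conditionally monotone independence was given in [L3].

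Our main result, Theorem \ref{main}, answers the question in the affirmative, with units identified and with positivity preserved. The algebra $\F(\A)$ and the map $\Delta$ do not depend on the states. The construction treats the left and right factors differently, although the free product is commutative. Theorem \ref{nosym} shows that this is unavoidable: no reduction of free independence is symmetric.

We then return to (\ref{series}) and ask how many terms are really needed. Two are enough:
\begin{equation}\label{two}
j(X)=X\otimes p+uXu\otimes(1-p),\qquad
j(Y)=q\otimes Y+(1-q)\otimes vYv,
\end{equation}
where $p,q$ are projections and $u,v$ are self-adjoint unitaries. One can also use one term for $X$ and four for $Y$, and this version works for any family of algebras. Theorem \ref{opt} states that $r$ terms for $X$ and $s$ terms for $Y$ suffice in general exactly when $rs\geq4$. The reduction itself has $(r,s)=(1,5)$. We do not know whether the value $rs=4$ can be attained by a reduction.

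Finally, $\F$ takes every dual semigroup [V2] to an ordinary *-bialgebra, and $\mu\mapsto\wh\mu$ is then a homomorphism of convolution semigroups. This covers both the additive and the multiplicative free convolution. It follows that every free L\'evy process on a dual semigroup can be built from the solution of a Hudson--Parthasarathy equation. The analogous result for the boolean and monotone cases is in [F2]. The free creation and annihilation processes were realized on a Boson Fock space in [PS], and the existence of free L\'evy processes with a given generator was proved in [SV].

The algebra $\F(\A)$ is an instance of the universal algebras of matrix entries of Bergman [Be] and Brown [Br]. The bialgebra $\F(\C)$ is the one attached to a finite-dimensional algebra by Tambara [T] and So{\l}tan [So]. Passing a finite-dimensional algebra along a chain of tensor factors is also the mechanism of finitely correlated states [FNW]. What is new here is the use of the algebra $\C\oplus M_2(\C)$ to carry freeness, and the construction of states for which (\ref{red}) holds.

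Section 2 recalls the definition of a reduction. The algebras $\F(\A)$ are introduced in Section 3 and the extended states in Section 4. Section 5 contains the reduction theorem and the obstruction to symmetry. In Section 6 we determine the least number of simple tensors. Section 7 deals with convolutions and L\'evy processes.

\Section{Reductions}

Unless stated otherwise, an algebra is a complex unital *-algebra and a homomorphism is a unital *-homomorphism. Tensor products are algebraic, and free products are taken with units identified. Inner products are only required to be positive semidefinite.

Given states $\mu_l$ on algebras $\A_l$, we put $\A_l^\circ=\ker\mu_l$. A {\it reduced word} is a product $a_1\cdots a_n$ with $n\geq1$, $a_i\in\A_{l_i}^\circ$ and $l_i\neq l_{i+1}$. The algebra $*_l\A_l$ is the direct sum of $\C1$ and of the spans of the reduced words with given indices $(l_1,\ldots,l_n)$. The free product $\psi=*_l\mu_l$ is the state which vanishes on all reduced words. The summands are orthogonal for the inner product $\psi(x^*y)$; see [Av], [V1] or [NS, Lecture 6].

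Consider the category of pairs $(\A,\mu)$, where $\mu$ is a state on $\A$. Its morphisms are the state-preserving homomorphisms. In the following definition, taken from [F1], states are suppressed from the notation. Free products carry free product states and tensor products carry tensor product states.

\begin{definition}\label{defred}
A {\it reduction of free independence to tensor independence} consists of a functor $\F$ from this category to itself and of morphisms
\[
J_\A:\A\to\F(\A),\qquad \Delta_{\A,\B}:\F(\A*\B)\to\F(\A)\otimes\F(\B),\qquad \epsilon:\F(\C)\to\C,
\]
natural in $\A$ and $\B$, such that
\begin{gather}
(\Delta_{\A,\B}\otimes\id)\circ\Delta_{\A*\B,\CC}=(\id\otimes\Delta_{\B,\CC})\circ\Delta_{\A,\B*\CC},\label{coass}\\
(\epsilon\otimes\id)\circ\Delta_{\C,\A}=\id=(\id\otimes\epsilon)\circ\Delta_{\A,\C}.\label{counit}
\end{gather}
It is {\it symmetric} if $\Delta_{\B,\A}\circ\F(\sigma)=\Sigma\circ\Delta_{\A,\B}$, where $\sigma:\A*\B\to\B*\A$ is the canonical isomorphism and $\Sigma$ is the tensor flip.
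\end{definition}

By (\ref{coass}), iteration gives a well-defined morphism $\Delta^{(n)}$ from $\F(\A_1*\cdots*\A_n)$ to $\F(\A_1)\otimes\cdots\otimes\F(\A_n)$. We write $j^{(n)}=\Delta^{(n)}\circ J$. If $\wh\mu_i$ denotes the state of $\F(\A_i)$, then
\begin{equation}\label{jn}
\mu_1*\cdots*\mu_n=(\wh\mu_1\otimes\cdots\otimes\wh\mu_n)\circ j^{(n)}.
\end{equation}

\Section{The algebra $\F(\A)$ and its comultiplication}

This section contains the part of the construction which does not involve states. Let $E=\C^3$ have the orthonormal basis $e_0,e_1,e_2$, and let $f_{ik}$ be the corresponding matrix units. Put
\[
I=\{(0,0)\}\cup\{1,2\}^2,\qquad \D={\rm span}\{f_{ik}:(i,k)\in I\}\cong\C\oplus M_2(\C).
\]
The entries of $d\in\D$ are denoted by $d_{ik}$.

\begin{definition}
For an algebra $\A$, let $\F(\A)$ be the unital algebra generated by symbols $[x]_{ik}$, where $x\in\A*\D$ and $(i,k)\in I$, which are linear in $x$ and satisfy
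\[
[xy]_{ik}=\sum_p[x]_{ip}[y]_{pk},\qquad [1]_{ik}=\delta_{ik}1 .
\]
Here $[x]_{ik}=0$ for $(i,k)\notin I$. The involution is given by $[x]_{ik}^*=[x^*]_{ki}$.
\end{definition}

The relations say that
\[
\theta_\A:\A*\D\to\D\otimes\F(\A),\qquad \theta_\A(x)=\sum_{(i,k)\in I}f_{ik}\otimes[x]_{ik},
\]
is a homomorphism. It is universal: every unital multiplicative linear map $\A*\D\to\D\otimes\CC$ equals $(\id\otimes\pi)\circ\theta_\A$ for a unique unital multiplicative linear map $\pi:\F(\A)\to\CC$. If the first map preserves involutions, so does $\pi$. Note that $\F(\A)$ is generated by the entries of the elements of $\A$ and of $\D$.

A homomorphism $\phi:\A\to\B$ induces a homomorphism $\F(\phi)$ by $[x]_{ik}\mapsto[(\phi*\id)(x)]_{ik}$. Thus $\F$ is a functor on algebras.

\begin{proposition}\label{algebraic}
The formulas $J_\A(a)=[a]_{00}$, $\epsilon([d]_{ik})=d_{ik}$ and
\begin{align}
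\Delta_{\A,\B}[a]_{ik}&=[a]_{ik}\otimes1, && a\in\A,\label{Da}\\
\Delta_{\A,\B}[y]_{ik}&=\sum_{(p,q)\in I}[f_{pq}]_{ik}\otimes[y]_{pq}, && y\in\B*\D,\label{Dy}
\end{align}
define homomorphisms which are natural in $\A$, $\B$ and satisfy (\ref{coass}) and (\ref{counit}).
\end{proposition}

\begin{proof}
The map $J_\A$ is a homomorphism because $d\mapsto d_{00}$ is a character of $\D$. The map $\epsilon$ comes from $\id:\D\to\D\otimes\C$ by universality. The homomorphisms $a\mapsto\theta_\A(a)\otimes1$ on $\A$ and $(\theta_\A|_\D\otimes\id)\circ\theta_\B$ on $\B*\D$ combine to a homomorphism
\[
\A*\B*\D\to\D\otimes\F(\A)\otimes\F(\B).
\]
Its entries are the right-hand sides of (\ref{Da}) and (\ref{Dy}), so universality gives $\Delta_{\A,\B}$. Naturality is clear from the formulas.

Let $a\in\A$, $b\in\B$ and $z\in\CC*\D$. Both sides of (\ref{coass}) send $[a]_{ik}$, $[b]_{ik}$ and $[z]_{ik}$ to
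\[
[a]_{ik}\otimes1\otimes1,\qquad
\sum[f_{pq}]_{ik}\otimes[b]_{pq}\otimes1,\qquad
\sum[f_{pq}]_{ik}\otimes[f_{p'q'}]_{pq}\otimes[z]_{p'q'},
\]
respectively. Finally, (\ref{counit}) follows from $\epsilon([f_{pq}]_{ik})=\delta_{pi}\delta_{qk}$ and $\sum[f_{pq}]_{ik}\,d_{pq}=[d]_{ik}$.
\end{proof}

\Section{Extended states}

We now extend a state $\mu$ on $\A$ to a state $\wh\mu$ on $\F(\A)$. We characterize $\wh\mu$ by a few conditions on a module, which will turn out to pass to tensor products.

If $K$ is a left $\F(\A)$-module, then $\A*\D$ acts on $E\otimes K$ by
\[
x(e_k\otimes v)=\sum_i e_i\otimes[x]_{ik}v .
\]
Conversely, take unital actions of $\A$ and $\D$ on $E\otimes K$ which leave both $e_0\otimes K$ and ${\rm span}\{e_1,e_2\}\otimes K$ invariant. They map into $\D\otimes{\rm End}(K)$, so by universality they make $K$ an $\F(\A)$-module. A linear map $V$ between $\F(\A)$-modules is a module map if and only if $\id\otimes V$ intertwines the actions of $\A$ and of $\D$.

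For $s\in\{0,1,2\}$ define $\bar s\in\{0,2\}$ by
\[
\bar0=0,\qquad\bar1=\bar2=2 .
\]
When algebras are used as labels below, they are regarded as distinct symbols even if they are isomorphic.

\begin{definition}\label{mumod}
A {\it $\mu$-module} is an $\F(\A)$-module $K$ with a vector $\Omega$, a linear functional $\omega$ with $\omega(\Omega)=1$, and four subspaces
\[
K^X_t\subset\ker\omega,\qquad X\in\{\A,\D\},\quad t\in\{0,2\},
\]
such that the following hold for all $s\in\{0,1,2\}$.
\begin{itemize}
\item[(M1)] $d(e_s\otimes\Omega)=de_s\otimes\Omega$ for $d\in\D$.
\item[(M2)] If $a\in\A^\circ$, and either $v=\Omega$ or $v\in K^X_t$ with $(X,t)\neq(\A,s)$, then $a(e_s\otimes v)\in e_{\bar s}\otimes K^\A_{\bar s}$.
\item[(M3)] If $v\in K^X_t$ with $(X,t)\neq(\D,s)$, then $f_{11}(e_s\otimes v)=e_s\otimes v$ and $f_{21}(e_s\otimes v)\in e_{\bar s}\otimes K^\D_{\bar s}$.
\item[(M4)] If $v\in K^\D_t$, then $f_{22}(e_t\otimes v)=e_t\otimes v$.
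\end{itemize}
\end{definition}

\begin{remark}
The following picture is not used in the proofs. Arrange the tensor factors on a line, and think of a reduced word as a stack whose letters are distributed among them. Each factor stores its own letters. Once it is nonempty, it also stores a blank, labelled $\D$, for each run of letters belonging to the factors on its right. The space $E$ carries what it has to know about the factors on its left. The vector $e_0$ says that they are empty, $e_1$ that they contain the top letter, and $e_2$ that they are nonempty but do not contain it. Creating a letter changes $s$ to $\bar s$, and the old value of $s$ is stored with the letter.
\end{remark}

\begin{lemma}\label{exist}
There is a $\mu$-module $K(\mu)$ which is the direct sum of $\C\Omega$ and the four subspaces $K^X_t$, and for which $\wh\mu(x)=\omega(x\Omega)$ is a state on $\F(\A)$.
\end{lemma}

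\begin{proof}
Let $H_\A=\A$, with the inner product $\mu(a^*b)$, the unit vector $\xi_\A=1$ and the subspace $H_\A^\circ=\A^\circ$. Let $H_\D={\rm span}\{e_1,e_2\}$, with $\xi_\D=e_1$ and $H_\D^\circ=\C e_2$. For $X=\A,\D$, the algebra $X$ has a natural *-representation on $H_X$, and $H_X=\C\xi_X\oplus H_X^\circ$ orthogonally.

A {\it pattern} is a finite, possibly empty, sequence $\tau=(X_1,s_1)\cdots(X_n,s_n)$ with $X_i\in\{\A,\D\}$ and $s_i\in\{0,1,2\}$. A pair $(s,\tau)$ is {\it $X$-open} if $\tau\neq\emptyset$ and $(X_1,\bar s_1)=(X,s)$. It is an {\it $\A$-root} if it is not $\A$-open. It is a {\it $\D$-root} if it is not $\D$-open and $\tau\neq\emptyset$. The {\it admissible} patterns are defined recursively: $\emptyset$ is admissible, and $(X,s)\tau$ is admissible if $\tau$ is admissible and $(s,\tau)$ is an $X$-root. From now on all patterns are admissible. Then
\begin{equation}\label{bij}
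(s,\tau)\mapsto(\bar s,(X,s)\tau)
\end{equation}
is a bijection from the $X$-roots onto the $X$-open pairs.

Put $K_\emptyset=\C\Omega$ with $\|\Omega\|=1$, and $K_{(X,s)\tau}=H_X^\circ\otimes K_\tau$. Let $K$ be the algebraic orthogonal sum of all $K_\tau$, and let $\omega=\langle\Omega,\cdot\,\rangle$. To an $X$-root $(s,\tau)$ we attach the block
\begin{equation}\label{block}
(e_s\otimes K_\tau)\oplus(e_{\bar s}\otimes K_{(X,s)\tau})\;\cong\;H_X\otimes K_\tau .
\end{equation}
Here $e_s\otimes v$ corresponds to $\xi_X\otimes v$, and $e_{\bar s}\otimes(h\otimes v)$ corresponds to $h\otimes v$. This identification preserves inner products.

Since (\ref{bij}) is bijective, $E\otimes K$ is the orthogonal sum of the blocks of the $\A$-roots. It is also the orthogonal sum of $E\otimes\Omega$ and the blocks of the $\D$-roots. Let $X$ act on each of its blocks through $H_X$, and let $\D$ act on $E\otimes\Omega$ through $E$. We obtain *-representations of $\A$ and $\D$. They preserve $e_0\otimes K$ and ${\rm span}\{e_1,e_2\}\otimes K$, because $\bar s=0$ if and only if $s=0$. Hence $K$ is an $\F(\A)$-module, and
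\[
\langle v,[x]_{ik}w\rangle=\langle e_i\otimes v,x(e_k\otimes w)\rangle=\langle[x^*]_{ki}v,w\rangle .
\]
So the module is a *-representation and $\wh\mu$ is a state.

Let $K^X_t$ be the sum of the $K_\tau$ with $(X_1,\bar s_1)=(X,t)$. Condition (M1) holds by definition. The hypotheses of (M2) and (M3) say that $e_s\otimes v$ is a sum of vectors of the form $\xi_X\otimes v'$ in blocks (\ref{block}), with $X=\A$ and $X=\D$, respectively. The hypothesis of (M4) says that $e_t\otimes v$ is a sum of vectors $e_2\otimes v'$ in blocks of $\D$-roots. The three conditions follow.
\end{proof}

\begin{lemma}\label{unique}
If $(K',\Omega',\omega')$ is any $\mu$-module, then $\omega'(x\Omega')=\wh\mu(x)$ for all $x\in\F(\A)$.
\end{lemma}

\begin{proof}
We define a linear map $V:K(\mu)\to K'$ by recursion on the length of patterns. Put $V\Omega=\Omega'$. For $v\in K_\tau$, define $V$ on $K_{(\A,s)\tau}$ and on $K_{(\D,s)\tau}$, whenever these patterns are admissible, by
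\[
e_{\bar s}\otimes V(a\otimes v)=a(e_s\otimes Vv),\qquad
e_{\bar s}\otimes V(e_2\otimes v)=f_{21}(e_s\otimes Vv),
\]
respectively, where $a\in\A^\circ$. By induction, (M2) and (M3) show that the right-hand sides have the required form and that $V(K^X_t)\subset K'^X_t$.

On the block $H_\A\otimes K_\tau$ of an $\A$-root $(s,\tau)$, the map $\id\otimes V$ is
\[
a\otimes v\mapsto a(e_s\otimes Vv),\qquad a\in\A,
\]
since this holds for $a=1$ and for $a\in\A^\circ$. Thus $\id\otimes V$ intertwines the actions of $\A$. On the block $H_\D\otimes K_\tau$ of a $\D$-root it is
\[
e_i\otimes v\mapsto f_{i1}(e_s\otimes Vv),\qquad i=1,2,
\]
where for $i=1$ we use (M3). This map intertwines the actions of $\D$. So does the restriction of $\id\otimes V$ to $E\otimes\Omega$, by (M1).

Therefore $V$ is a module map. Since $K'^X_t\subset\ker\omega'$, we have $\omega'\circ V=\omega$, and the assertion follows.
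\end{proof}

\begin{proposition}\label{states}
The extended states have the following properties.
\begin{itemize}
\item[(i)] $\wh\mu\circ J_\A=\mu$.
\item[(ii)] If $\phi:\A\to\B$ is a homomorphism and $\nu$ is a state on $\B$, then $\wh\nu\circ\F(\phi)=\wh{\nu\circ\phi}$.
\item[(iii)] The extension of the state of $\C$ is $\epsilon$.
\item[(iv)] For fixed $x\in\F(\A)$, the number $\wh\mu(x)$ is a polynomial in finitely many values of $\mu$.
\end{itemize}
\end{proposition}

\begin{proof}
By (M2), $[a]_{00}\Omega\in\ker\omega$ for $a\in\A^\circ$, which gives (i). The map $\F(\phi)$ makes $K(\nu)$ a $(\nu\circ\phi)$-module, so (ii) follows from Lemma \ref{unique}. Part (iii) follows from (M1).

For (iv), write $c^\circ=c-\mu(c)1$. In $H_\A$ we have $a\cdot1=\mu(a)1+a^\circ$ and
\[
a\cdot c^\circ=\big(\mu(ac)-\mu(a)\mu(c)\big)1+(ac)^\circ-\mu(c)a^\circ .
\]
By induction on its length, a monomial in the generators $[a]_{ik}$, $[d]_{ik}$ therefore maps $\Omega$ to a finite linear combination of $\Omega$ and of simple tensors in letters $c^\circ$ and $e_2$. The elements $c$ and the patterns do not depend on $\mu$, and the coefficients are polynomials in values of $\mu$.
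\end{proof}

\Section{Free products}

It remains to show that $\Delta_{\A,\B}$ preserves states. Let $K=K(\mu)$ and $K'=K(\nu)$, and denote the distinguished vectors and functionals of both by $\Omega$ and $\omega$. Through $\Delta_{\A,\B}$, the space $N=K\otimes K'$ is an $\F(\A*\B)$-module. For $t\in\{0,2\}$ put
\begin{align*}
N^\A_t&=K^\A_t\otimes K',\\
N^\B_t&=\Omega\otimes K'^\B_t\;+\;K^\D_t\otimes K'^\B_2,\\
N^\D_t&=\Omega\otimes K'^\D_t\;+\;K^\D_t\otimes(\C\Omega+K'^\D_2).
\end{align*}
All these subspaces lie in $\ker(\omega\otimes\omega)$.

\begin{lemma}\label{product}
With the vector $\Omega\otimes\Omega$, the functional $\omega\otimes\omega$, and the subspaces $N^{\A*\B}_t=N^\A_t+N^\B_t$ and $N^\D_t$, the module $N$ is a $(\mu*\nu)$-module.
\end{lemma}

\begin{proof}
Let $s\in\{0,1,2\}$. Suppose that either $w=\Omega\otimes\Omega$, or $w\in N^Y_t$ with $Y\in\{\A,\B,\D\}$ and $t\in\{0,2\}$. We prove the following statements.
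\begin{itemize}
\item[(a)] If $w=\Omega\otimes\Omega$ or $(Y,t)\neq(\A,s)$, then $a(e_s\otimes w)\in e_{\bar s}\otimes N^\A_{\bar s}$ for $a\in\A^\circ$.
\item[(b)] If $w=\Omega\otimes\Omega$ or $(Y,t)\neq(\B,s)$, then $b(e_s\otimes w)\in e_{\bar s}\otimes N^\B_{\bar s}$ for $b\in\B^\circ$.
\item[(c)] If $w\in N^Y_t$ and $(Y,t)\neq(\D,s)$, then $f_{11}$ fixes $e_s\otimes w$ and $f_{21}(e_s\otimes w)\in e_{\bar s}\otimes N^\D_{\bar s}$.
\item[(d)] If $w\in N^Y_t$ and $(Y,t)=(\D,s)$, then $f_{22}$ fixes $e_s\otimes w$.
\end{itemize}
By linearity we may take $w=u\otimes v$ in one of the summands defining $N^Y_t$, or $u=v=\Omega$. Then either $u=\Omega$, or $u\in K^X_t$ with the same $t$, where $X=\A$ if $Y=\A$ and $X=\D$ otherwise. By (\ref{Da}), $\A$ acts on the factor $E\otimes K$ alone. Hence (a) follows from (M2) for $K$.

By (\ref{Dy}), an element $y\in\B*\D$ acts according to
\[
y(\zeta\otimes v)=\sum_{(p,q)\in I}f_{pq}\zeta\otimes[y]_{pq}v,\qquad\zeta\in E\otimes K,\quad v\in K'.
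\]
Suppose that a linear map $T:E\to E\otimes K$ intertwines the actions of $\D$. Then
\begin{equation}\label{T}
y(Te_r\otimes v)=\sum_pTe_p\otimes[y]_{pr}v=(T\otimes\id)\big(y(e_r\otimes v)\big).
\end{equation}
We put $\zeta=e_s\otimes u$ and choose $T$ and $r$ with $Te_r=\zeta$. Formula (\ref{T}) then reduces the computation to $E\otimes K'$.

{\it Case 1: $u=\Omega$.} By (M1) we can take $Te=e\otimes\Omega$ and $r=s$. Here $v=\Omega$, or $v\in K'^Y_t$ with $Y\in\{\B,\D\}$. Since $\Omega\otimes K'^Y_t\subset N^Y_t$ for these $Y$ and both $t$, statements (b), (c), (d) follow from (M2), (M3), (M4) for $K'$. In the same way, (M1) for $N$ follows from (M1) for $K'$.

{\it Case 2: $u\in K^X_t$ with $(X,t)\neq(\D,s)$.} Then $(Y,t)\neq(\D,s)$, so only (b) and (c) are needed. Take $Te_0=0$ and $Te_i=f_{i1}\zeta$ for $i=1,2$. By (M3),
\[
Te_1=\zeta,\qquad Te_2\in e_{\bar s}\otimes K^\D_{\bar s},
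\]
and we take $r=1$. The space $K'$ is spanned by $\Omega$ and its four subspaces, none of which has lower index $1$. So (M1)--(M3) give, for every $v\in K'$,
\begin{gather*}
b(e_1\otimes v)\in e_2\otimes K'^\B_2,\qquad f_{11}(e_1\otimes v)=e_1\otimes v,\\
f_{21}(e_1\otimes v)\in e_2\otimes(\C\Omega+K'^\D_2).
\end{gather*}
Applying $T\otimes\id$ yields (b) and (c).

{\it Case 3: $u\in K^\D_t$ with $t=s$.} Then $s=\bar s$. Take $Te_0=0$ and $Te_i=f_{i2}\zeta$ for $i=1,2$. By (M4), $Te_2=\zeta\in e_{\bar s}\otimes K^\D_{\bar s}$, and we take $r=2$. If $Y=\B$, then $v\in K'^\B_2$ and only (c) is needed. It holds because, by (M3), $f_{11}$ fixes $e_2\otimes v$ and $f_{21}(e_2\otimes v)\in e_2\otimes K'^\D_2$. If $Y=\D$, then $v\in\C\Omega+K'^\D_2$ and only (b) and (d) are needed. They hold because $b(e_2\otimes v)\in e_2\otimes K'^\B_2$ by (M2), and $f_{22}$ fixes $e_2\otimes v$ by (M1) and (M4).

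We have verified (M1) for $N$, and (c), (d) give (M3), (M4). To prove (M2), recall that $\ker(\mu*\nu)$ is spanned by reduced words $c_1\cdots c_n$. Let $w$ satisfy the hypothesis of (M2) for $\A*\B$. By (a) or (b), the letter $c_n$ maps $e_s\otimes w$ into $e_{\bar s}\otimes N^Y_{\bar s}$, where $Y$ is the algebra containing $c_n$. The letter $c_{n-1}$ belongs to the other algebra, so (a) or (b) applies again, now with $\bar s$ in place of $s$. Since $\bar{\bar s}=\bar s$, after $n$ steps we arrive in $e_{\bar s}\otimes N^{\A*\B}_{\bar s}$.
\end{proof}

\begin{theorem}\label{main}
The functor $(\A,\mu)\mapsto(\F(\A),\wh\mu)$, together with $J$, $\Delta$ and $\epsilon$, is a reduction of free independence to tensor independence. In particular, for all states $\mu$ on $\A$ and $\nu$ on $\B$,
\[
\wh{\mu*\nu}=(\wh\mu\otimes\wh\nu)\circ\Delta_{\A,\B}\qquad\mbox{on }\F(\A*\B),
\]
and $\mu*\nu=(\wh\mu\otimes\wh\nu)\circ j^{(2)}$, where the homomorphism $j^{(2)}$ is given by
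\begin{equation}\label{j2}
j^{(2)}(a)=[a]_{00}\otimes1,\qquad
j^{(2)}(b)=\sum_{(p,q)\in I}[f_{pq}]_{00}\otimes[b]_{pq}.
\end{equation}
\end{theorem}

\begin{proof}
The algebraic conditions were checked in Proposition \ref{algebraic}. By Proposition \ref{states}, $\F$ takes morphisms to morphisms, and $J$ and $\epsilon$ preserve states. Lemmas \ref{product} and \ref{unique} show that $\Delta_{\A,\B}$ preserves states.
\end{proof}

\begin{remark}
Involutions were used only to obtain positivity. The same proof therefore gives a reduction for unital algebras without involution and arbitrary unital linear functionals. By first adjoining a unit, we obtain one for non-unital algebras as well, which is the setting of the boolean and monotone reductions.
\end{remark}

The next theorem shows that the asymmetry in (\ref{Da})--(\ref{Dy}) cannot be removed. It applies to all reductions in the sense of Definition \ref{defred}, including those whose algebras and maps depend on the states.

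\begin{theorem}\label{nosym}
There is no symmetric reduction of free independence to tensor independence.
\end{theorem}

\begin{proof}
Suppose that $(\F,J,\Delta,\epsilon)$ is one. Let $\Z$ be the group algebra of $\mathbb Z$ with its canonical trace. The $n$-fold free product $\Z_n$ is the group algebra of the free group on $z_1,\ldots,z_n$, again with its canonical trace. Choose a finite-dimensional subspace $W\subset\F(\Z)$ containing $1$ such that
\[
j^{(2)}(z_1),\;j^{(2)}(z_2)\in W\otimes\F(\Z).
\]
Let $W^3$ be the span of the products of three elements of $W$.

Fix $n\geq2$ and write $\Z_n=\Z*\Z_{n-1}$, where $\Z_{n-1}$ is generated by $z_2,\ldots,z_n$. Every group element $g\neq1$ in $\Z_{n-1}$ has infinite order. Hence sending the generator of $\Z$ to $g$ defines a morphism $\phi_g:\Z\to\Z_{n-1}$. By naturality,
\[
\Delta_{\Z,\Z_{n-1}}\circ J\circ(\id*\phi_g)=(\id\otimes\F(\phi_g))\circ j^{(2)}.
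\]
Evaluate this at $z_1$ and $z_2$, and apply $\id\otimes\Delta^{(n-1)}$. We find that $j^{(n)}(z_1)$ and $j^{(n)}(g)$ lie in $W\otimes\F(\Z)^{\otimes(n-1)}$. This is also true for $g=1$.

For a permutation $\pi$ of $\{1,\ldots,n\}$ put $x_\pi=z_{\pi(1)}\cdots z_{\pi(n)}$. Then $x_\pi=gz_1g'$ with group elements $g,g'\in\Z_{n-1}$, so
\begin{equation}\label{first}
j^{(n)}(x_\pi)\in W^3\otimes\F(\Z)^{\otimes(n-1)}.
\end{equation}
By coassociativity, naturality and symmetry, $j^{(n)}$ intertwines the exchange of $z_i$ and $z_{i+1}$ with the flip of the tensor factors $i$ and $i+1$. So it is equivariant under all permutations. The set of the $x_\pi$ is invariant under permutations of the generators. Hence (\ref{first}) holds with $W^3$ in any one of the $n$ positions. Intersecting these subspaces gives $j^{(n)}(x_\pi)\in(W^3)^{\otimes n}$.

The $n!$ elements $x_\pi$ are orthonormal. Since $j^{(n)}$ preserves states, so are their images. Therefore $n!\leq(\dim W)^{3n}$ for every $n\geq 2$, which is false for large $n$.
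\end{proof}

\Section{The number of simple tensors}

We now consider representations of the kind constructed in [L2], where the family of algebras is fixed and no compatibility between different families is required. The tensor product of an infinite family is understood as the span of the simple tensors with all but finitely many factors equal to $1$.

\begin{definition}
A {\it tensor representation} for a family $(\A_l)_{l\in L}$ consists of algebras $\wh\A_l$, a homomorphism $j:*_l\A_l\to\bigotimes_l\wh\A_l$, and maps $\mu_l\mapsto\wh\mu_l$ from states on $\A_l$ to states on $\wh\A_l$, such that
\[
*_l\,\mu_l=\Big(\bigotimes_l\wh\mu_l\Big)\circ j
\]
for every choice of the states $\mu_l$. For a pair $(\A,\B)$, it has {\it type} $(r,s)$ if every $j(a)$, $a\in\A$, is a sum of at most $r$ simple tensors, and every $j(b)$, $b\in\B$, is a sum of at most $s$ simple tensors.
\end{definition}

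To check the identity between the states, it is enough to show that its right-hand side vanishes on reduced words.

\begin{proposition}\label{short}
Let $(\A_l)_{l\in L}$ be a family of algebras.
\begin{itemize}
\item[(i)] For every $o\in L$ there is a tensor representation in which $j(a)$ is a simple tensor for $a\in\A_o$, and a sum of four simple tensors for $a\in\A_l$, $l\neq o$. These involve only the factors $o$ and $l$.
\item[(ii)] If $L$ is finite, there is a tensor representation in which $j(a)$ is a sum of two simple tensors for all $a\in\A_l$, $l\in L$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) For $l\neq o$ take $\wh\A_l=\F(\A_l)$, acting on $K(\mu_l)$, with the state of Lemma \ref{exist}. Let $\wh\A_o$ be the free product of $\A_o$ with copies of $M_2(\C)$ indexed by $l\neq o$. Denote the matrix units of the $l$-th copy by $f^l_{ik}$, $i,k\in\{1,2\}$. Let $\wh\mu_o$ be the free product of $\mu_o$ and of the vector states of $e_1\in\C^2$. It is the vacuum state of the usual representation [V1] on the free product of the pointed spaces $(\A_o,1)$ and $(\C^2,e_1)$. This space is spanned by the empty word and by reduced words in the letters $a\in\A_o^\circ$ and $e_2^l$, $l\neq o$.

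For $a\in\A_o$ let $j(a)$ be $a$ placed in the factor $o$. For $a\in\A_l$, $l\neq o$, put
\[
j(a)=\sum_{i,k=1}^2f^l_{ik}\otimes[a]_{ik},
\]
placed in the factors $o$ and $l$. These are homomorphisms, so they define $j$.

Let $a\in\A_l^\circ$ with $l\neq o$, and let $w$ be a word which does not begin with $e_2^l$. Then $f^l_{i2}w=0$ and $f^l_{21}w=e_2^lw$. Moreover, $[a]_{11}$ acts as zero on $K(\mu_l)$ by (M2). Hence
\[
j(a)(w\otimes v)=e_2^lw\otimes[a]_{21}v .
\]
Likewise, $a\in\A_o^\circ$ prefixes the letter $a$ to any word which does not begin in $\A_o^\circ$. By induction, the image under $j$ of a reduced word of length $n$ maps the vacuum to a simple tensor whose factor $o$ is a reduced word of length $n$. This vector is orthogonal to the vacuum.

(ii) We may assume $|L|\geq2$. Let $G$ be the group generated by elements $u_k$, $k\in L$, with the relations $u_k^2=1$, and let $\wh\A_l=\A_l*\C[G]$. Let $U_l$ be the simple tensor with $u_l$ in every factor other than the $l$-th, and put $P_l=(1+U_l)/2$. For $a\in\A_l$ define
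\begin{align}
j(a)&=a\otimes P_l+u_lau_l\otimes(1-P_l)\nonumber\\
&=\tfrac12(a+u_lau_l)\otimes1+\tfrac12(a-u_lau_l)\otimes U_l,\label{twoterms}
\end{align}
where the first leg is placed in the factor $l$. The first line shows that this is a homomorphism on $\A_l$. The second shows that it has two simple terms.

Let $\CC_l$ be the free product of $\A_l$ and the algebras $\C[u_k]$, $k\neq l$. Give it the free product $\psi_l$ of $\mu_l$ and of the states vanishing at the $u_k$, and the inner product $\psi_l(x^*y)$. Let $\CC_l$ act on itself by left multiplication. Let $u_l$ act as $-1$ on the reduced words which begin with a letter from $\A_l^\circ$, and as $+1$ on the unit and on all other reduced words. These two subspaces are orthogonal, so we obtain a *-representation of $\wh\A_l$. Let $\wh\mu_l$ be the vector state of $1$.

Suppose that $a\in\A_l^\circ$, and that $w_l$ is $1$ or a reduced word not beginning in $\A_l^\circ$. Then $u_lau_lw_l=-aw_l$, so by (\ref{twoterms})
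\[
j(a)\bigotimes_kw_k=aw_l\otimes\bigotimes_{k\neq l}u_lw_k .
\]
Now let $a_1\cdots a_n$ be a reduced word with $a_i\in\A_{l_i}^\circ$. By induction, $j(a_1\cdots a_n)$ maps $\bigotimes_k1$ to the simple tensor whose factor $k$ is $y_1\cdots y_n$, where $y_i=a_i$ if $l_i=k$ and $y_i=u_{l_i}$ otherwise. This is a reduced word in $\CC_k$, so the expectation vanishes.
\end{proof}

For two algebras, the first line of (\ref{twoterms}) is formula (\ref{two}). We show that neither part of Proposition \ref{short} can be improved.

\begin{theorem}\label{opt}
Let $r,s$ be positive integers. If $rs\geq4$, every pair of algebras has a tensor representation of type $(r,s)$. If $rs\leq3$, the pair $\A=\B=\C[X]$, $X=X^*$, has none.
\end{theorem}

\begin{proof}
Proposition \ref{short} gives the types $(1,4)$, $(4,1)$ and $(2,2)$, and hence all types with $rs\geq4$.

Suppose that $\A=\B=\C[X]$ has a representation of type $(r,s)$. Fix $n$, and let $a_i\in\A$ and $b_i\in\B$ be the two copies of $X^{2^{i-1}}$, $1\leq i\leq n$. Consider the kernel
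\[
R(\mu,\nu)=(\mu*\nu)(a_1b_1\cdots a_nb_n)
\]
as a matrix with rows and columns indexed by states. The element $j(a_1b_1\cdots a_nb_n)$ is a sum of at most $(rs)^n$ simple tensors. Each of them contributes a function of $\mu$ times a function of $\nu$. Thus $R$ has rank at most $(rs)^n$.

On the other hand, by [NS, Theorem 14.4],
\begin{equation}\label{kreweras}
R(\mu,\nu)=\sum_{\pi\in NC(n)}\kappa^\mu_\pi[a_1,\ldots,a_n]\;\nu_{{\rm Kr}(\pi)}[b_1,\ldots,b_n].
\end{equation}
Here $NC(n)$ is the lattice of non-crossing partitions, and the Kreweras complement ${\rm Kr}$ is a bijection of $NC(n)$. The symbols $\kappa_\pi^\mu$ and $\nu_\pi$ denote the products, over the blocks of $\pi$, of the free cumulants of $\mu$ and of the moments of $\nu$.

Put $m_k=\nu(X^k)$ for $1\leq k<2^n$. Then
\[
\nu_\pi[b_1,\ldots,b_n]=\prod_{V\in\pi}m_{k(V)},\qquad k(V)=\sum_{i\in V}2^{i-1}.
\]
Since $k(V)$ determines $V$, different partitions give different monomials in the $m_k$. The vectors $(m_k)$ fill a subset of ${\mathbb R}^{2^n-1}$ with nonempty interior. Indeed, by the Vandermonde determinant, the probability measures on $2^n$ distinct real points already give a nondegenerate simplex. Hence the functions $\nu\mapsto\nu_\pi[b_1,\ldots,b_n]$, $\pi\in NC(n)$, are linearly independent.

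The same is true of the functions $\mu\mapsto\mu_\pi[a_1,\ldots,a_n]$. As $\mu_\pi=\sum_{\rho\leq\pi}\kappa^\mu_\rho$ is an invertible triangular relation, it is also true of the functions $\mu\mapsto\kappa^\mu_\pi[a_1,\ldots,a_n]$. By (\ref{kreweras}), the rank of $R$ equals $|NC(n)|$. Therefore
\[
\frac1{n+1}\binom{2n}{n}\leq(rs)^n
\]
for all $n$. Taking $n$-th roots and letting $n\to\infty$ gives $rs\geq4$.
\end{proof}

\Section{Free convolutions and L\'evy processes}

A {\it dual semigroup} [V2] is an algebra $\B$ with homomorphisms $\Lambda:\B\to\B*\B$ and $\delta:\B\to\C$ such that
\[
(\Lambda*\id)\circ\Lambda=(\id*\Lambda)\circ\Lambda,\qquad(\delta*\id)\circ\Lambda=\id=(\id*\delta)\circ\Lambda .
\]
The free convolution of states on $\B$ is $\mu\circledast\nu=(\mu*\nu)\circ\Lambda$. For $\B=\C[X]$ and $\Lambda(X)=X_1+X_2$ it is $\boxplus$. For the group algebra of $\mathbb Z$ and $\Lambda(z)=z_1z_2$ it is the multiplicative convolution $\boxtimes$ on the unit circle. The convolution of functionals on a bialgebra is denoted by $\star$.

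\begin{theorem}\label{bialg}
For every dual semigroup $\B$, the algebra $\F(\B)$ is a *-bialgebra with comultiplication $\Delta_\B=\Delta_{\B,\B}\circ\F(\Lambda)$ and counit $\epsilon_\B=\epsilon\circ\F(\delta)$. The map $\mu\mapsto\wh\mu$ is injective and continuous for pointwise convergence, and
\[
\wh{\mu\circledast\nu}=\wh\mu\star\wh\nu,\qquad\wh\delta=\epsilon_\B .
\]
\end{theorem}

\begin{proof}
By naturality, $(\Delta_\B\otimes\id)\circ\Delta_\B$ and $(\id\otimes\Delta_\B)\circ\Delta_\B$ are the compositions of $\Delta^{(3)}$ with $\F((\Lambda*\id)\circ\Lambda)$ and $\F((\id*\Lambda)\circ\Lambda)$. So they agree. The counit property follows from (\ref{counit}) in the same way. By Theorem \ref{main} and Proposition \ref{states}(ii),
\[
\wh\mu\star\wh\nu=\wh{\mu*\nu}\circ\F(\Lambda)=\wh{\mu\circledast\nu}.
\]
The remaining assertions follow from Proposition \ref{states}.
\end{proof}

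\begin{example}
For the additive convolution, $\F(\C[X])$ is generated by the finitely many elements $[X]_{ik}$ and $[f_{pq}]_{ik}$, and for $d\in\D$
\begin{align*}
\Delta_\B[X]_{ik}&=[X]_{ik}\otimes1+\sum_{(p,q)\in I}[f_{pq}]_{ik}\otimes[X]_{pq},\\
\Delta_\B[d]_{ik}&=\sum_{(p,q)\in I}[f_{pq}]_{ik}\otimes[d]_{pq}.
\end{align*}
The element $[X]_{00}$ has distribution $\mu_1\boxplus\cdots\boxplus\mu_n$ in the state $\wh\mu_1\star\cdots\star\wh\mu_n$.
\end{example}

\begin{remark}
If one only asks, as in [L2, Corollary 6.2], to recover $\mu\boxplus\nu$ by restricting a convolution of two states, a cocommutative Hopf *-algebra is enough. Let it be generated by self-adjoint elements $X_+,X_-,u$ with $u^2=1$, where
\begin{gather*}
\Delta u=u\otimes u,\qquad\Delta X_+=X_+\otimes1+1\otimes X_+,\\
\Delta X_-=X_-\otimes u+u\otimes X_- .
\end{gather*}
The antipode sends $u,X_+,X_-$ to $u,-X_+,-uX_-u$. Take $L=\{1,2\}$ and $\A_l=\C[X]$ in Proposition \ref{short}(ii). Map the Hopf algebra to $\wh\A_l$ by $X_\pm\mapsto\frac12(X\pm u_lXu_l)$ and $u\mapsto u_{3-l}$. Pulling back the extended state of $\mu$ gives a state $\check\mu$, which is the same for both $l$. By (\ref{twoterms}), $X_++X_-$ has distribution $\mu\boxplus\nu$ in the state $\check\mu\star\check\nu$. We do not know whether there is a reduction, in the sense of Definition \ref{defred}, which takes dual groups to Hopf algebras.
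\end{remark}

Let $(\mu_t)_{t\geq0}$ be a free convolution semigroup of states on $\B$ such that $\mu_t\to\mu_0=\delta$ pointwise as $t\downarrow0$. For homomorphisms $g,g'$ with a common target, let $g\sqcup g'$ be the induced homomorphism on the free product. A {\it free L\'evy process} with marginals $(\mu_t)$ is a family of homomorphisms $g_{s,t}$, $0\leq s\leq t$, from $\B$ to an algebra $\M$ with a state $\Phi$, such that
\begin{gather}
g_{t,t}=\delta(\cdot)1,\qquad(g_{r,s}\sqcup g_{s,t})\circ\Lambda=g_{r,t},\label{incr}\\
\Phi\circ(g_{t_0,t_1}\sqcup\cdots\sqcup g_{t_{n-1},t_n})=\mu_{t_1-t_0}*\cdots*\mu_{t_n-t_{n-1}}\label{indep}
\end{gather}
for all $r\leq s\leq t$ and $0=t_0\leq t_1\leq\cdots\leq t_n$. These conditions determine all joint moments of the process. A {\it tensor L\'evy process} on a *-bialgebra is defined in the same way, with tensor products in place of free products and with commuting increments over non-overlapping intervals.

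We use Sch\"urmann's representation theorem [S, Chapter 2]; see also [F3, Chapter 1]. It states that every convolution semigroup of states on a *-bialgebra which tends pointwise to the counit as $t\downarrow0$ is the family of marginals of a tensor L\'evy process on a Boson Fock space. This process solves a Hudson--Parthasarathy quantum stochastic differential equation, and $\Phi$ is the vacuum state. By Theorem \ref{bialg}, this applies to the semigroup $(\wh\mu_t)$ on $\F(\B)$.

\begin{theorem}
Let $(h_{s,t})$ be a tensor L\'evy process on $\F(\B)$ with marginals $(\wh\mu_t)$. Then
\[
g_{s,t}(b)=\sum_{(p,q)\in I}h_{0,s}([f_{pq}]_{00})\;h_{s,t}([b]_{pq}),\qquad b\in\B,
\]
is a free L\'evy process with marginals $(\mu_t)$. Consequently, every free L\'evy process on a dual semigroup has the same joint moments as a process of this form on a Boson Fock space.
\end{theorem}

\begin{proof}
Fix $0=t_0\leq\cdots\leq t_n$, and let $h:\F(\B)^{\otimes n}\to\M$ be the product of the commuting homomorphisms $h_{t_{i-1},t_i}$. Then $\Phi\circ h=\bigotimes_i\wh\mu_{t_i-t_{i-1}}$. For $i\geq2$, formulas (\ref{Da}) and (\ref{Dy}) show that $j^{(n)}$ maps the $i$-th copy of $b\in\B$ to
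\[
\sum_{(p,q)\in I}\Delta^{(i-1)}([f_{pq}]_{00})\otimes[b]_{pq}\otimes1^{\otimes(n-i)}.
\]
Since $\F(\Lambda)$ fixes the entries of the elements of $\D$, the map $\Delta^{(i-1)}$ agrees on them with the iterated comultiplication of $\F(\B)$. By the increment property of $(h_{s,t})$, the restriction of $h\circ j^{(n)}$ to the $i$-th copy of $\B$ is therefore $g_{t_{i-1},t_i}$. This holds for $i=1$ too, because $h_{0,0}=\epsilon_\B(\cdot)1$. Thus the $g_{s,t}$ are homomorphisms, and (\ref{indep}) follows from (\ref{jn}).

The first identity in (\ref{incr}) follows from $\epsilon_\B([b]_{pq})=\delta(b)\delta_{pq}$ and $\sum_pf_{pp}=1$. For the second, take the partition $0\leq r\leq s\leq t$. Naturality gives
\[
j^{(3)}\circ(\id*\Lambda)=(\id\otimes\Delta_\B)\circ j^{(2)}.
\]
Apply $h$ to both sides and restrict to the second copy of $\B$ in $\B*\B$. The left-hand side becomes $(g_{r,s}\sqcup g_{s,t})\circ\Lambda$. Since $h\circ(\id\otimes\Delta_\B)$ is the product of $h_{0,r}$ and $h_{r,t}$, the right-hand side becomes $g_{r,t}$.
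\end{proof}

\bigskip
\begin{center}{\sc References}\end{center}
\begin{list}{}{\setlength{\leftmargin}{3.8em}\setlength{\labelwidth}{3.3em}\setlength{\itemsep}{1pt}}
\item[{[Av]}] {\sc D.~Avitzour}, ``Free products of $C^*$-algebras'', {\it Trans. Amer. Math. Soc.} {\bf 271} (1982), 423--435.
\item[{[Be]}] {\sc G.~M.~Bergman}, ``Coproducts and some universal ring constructions'', {\it Trans. Amer. Math. Soc.} {\bf 200} (1974), 33--88.
\item[{[Br]}] {\sc L.~G.~Brown}, ``Ext of certain free product $C^*$-algebras'', {\it J. Operator Theory} {\bf 6} (1981), 135--141.
\item[{[FNW]}] {\sc M.~Fannes, B.~Nachtergaele, R.~F.~Werner}, ``Finitely correlated states on quantum spin chains'', {\it Comm. Math. Phys.} {\bf 144} (1992), 443--490.
\item[{[F1]}] {\sc U.~Franz}, ``What is stochastic independence?'', arXiv:math/0206017.
\item[{[F2]}] {\sc U.~Franz}, ``Unification of boolean, monotone, anti-monotone, and tensor independence and L\'evy processes'', {\it Math. Z.} {\bf 243} (2003), 779--816.
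\item[{[F3]}] {\sc U.~Franz}, {\it The Theory of Quantum L\'evy Processes}, Habilitationsschrift, Greifswald, 2003, arXiv:math/0407488.
\item[{[L1]}] {\sc R.~Lenczewski}, ``Unification of independence in quantum probability'', {\it Infin. Dimens. Anal. Quantum Probab. Relat. Top.} {\bf 1} (1998), 383--405.
\item[{[L2]}] {\sc R.~Lenczewski}, ``Reduction of free independence to tensor independence'', arXiv:math/0210358.
\item[{[L3]}] {\sc R.~Lenczewski}, ``Conditionally monotone independence and the associated products of graphs'', arXiv:1903.10819.
\item[{[MS]}] {\sc S.~Manzel, M.~Sch\"urmann}, ``Non-commutative stochastic independence and cumulants'', arXiv:1601.06779.
\item[{[M]}] {\sc N.~Muraki}, ``The five independences as natural products'', {\it Infin. Dimens. Anal. Quantum Probab. Relat. Top.} {\bf 6} (2003), 337--371.
\item[{[NS]}] {\sc A.~Nica, R.~Speicher}, {\it Lectures on the Combinatorics of Free Probability}, Cambridge University Press, 2006.
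\item[{[PS]}] {\sc K.~R.~Parthasarathy, K.~B.~Sinha}, ``Unification of quantum noise processes in Fock spaces'', in {\it Quantum Probability and Related Topics VI}, World Scientific, 1991, 371--384.
\item[{[S]}] {\sc M.~Sch\"urmann}, {\it White Noise on Bialgebras}, Lect. Notes Math. {\bf 1544}, Springer, 1993.
\item[{[SV]}] {\sc M.~Sch\"urmann, S.~Vo\ss}, ``Schoenberg correspondence on dual groups'', arXiv:1210.1830.
\item[{[So]}] {\sc P.~M.~So{\l}tan}, ``Quantum families of maps and quantum semigroups on finite quantum spaces'', {\it J. Geom. Phys.} {\bf 59} (2009), 354--368.
\item[{[T]}] {\sc D.~Tambara}, ``The coendomorphism bialgebra of an algebra'', {\it J. Fac. Sci. Univ. Tokyo Sect. IA Math.} {\bf 37} (1990), 425--456.
\item[{[V1]}] {\sc D.~Voiculescu}, ``Symmetries of some reduced free product $C^*$-algebras'', Lect. Notes Math. {\bf 1132} (1985), 556--588.
\item[{[V2]}] {\sc D.~Voiculescu}, ``Dual algebraic structures on operator algebras related to free products'', {\it J. Operator Theory} {\bf 17} (1987), 85--98.
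\end{list}
\end{document}
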